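\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathrm{F}}

\begin{document}

\title[Almost sure periodicity of outer billiards on hexagons]
{Lattice rotations and almost sure periodicity\\ of outer billiards on hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study outer billiards on the two-parameter family of centrally symmetric
hexagons, together with an equivalent family of invertible maps of $\Z^2$ built
from rounded shears. We prove that, outside an explicit countable union of curves in
parameter space, almost every billiard orbit is periodic. If exactly two of the three
side lengths are commensurable, then almost every orbit is bounded, but the
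non-periodic points have positive area. If two of the lengths are equal, then all
orbits are bounded. The proofs do not use renormalization. They rest on the fact
that the lattice orbits lie on disjoint polygonal curves, and have an exact first
integral.
\end{abstract}
\maketitle

\section{Introduction}\label{section:Introduction}

An orbit of a smooth area-preserving map is held in place by the invariant curves
which surround it. Rounding the map to a lattice, or allowing it to be
discontinuous, destroys these curves, and with them the only general explanation of
stability that we have. Alwani and Vivaldi \cite{AV} review the two substitutes on
which the known results depend: bounding invariant sets in an ambient space, and
renormalization. Both require special parameters. For instance, the stability
theorems for rounded rotations \cite{LHV,KLV,ABPS} concern finitely many quadratic
irrationals. The same authors add a third mechanism, of arithmetical nature, which
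decides the fate of almost all orbits of a family of lattice maps with integer
parameters.

The best known instance of this stability problem is the outer billiard of a convex
polygon $P$. This is the map $T$ which reflects a point outside $P$ in the vertex
where one of its two supporting lines (always on the same side) touches $P$. By an
\textit{orbit} we mean a two-sided orbit which avoids the lines extending the sides.
The question of Moser and Neumann asks whether the orbits are bounded \cite{Moser}.

For quasi-rational polygons they are, because of invariant necklaces, and for
rational polygons they are periodic \cite{VS,Ko,GS}. They are also bounded for
trapezoids \cite{Genin}. By contrast, every irrational kite has unbounded orbits
\cite{S07,S09}. Unbounded orbits also exist for the half-disc \cite{DF} and for
$C^1$-generic centrally symmetric ovals \cite{Sorrentino}.

Much less is known about the \textit{typical} orbit of an irrational polygon. Almost
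every orbit is periodic for the regular polygons with 5, 8, 10 and 12 sides
\cite{Tab,Ruk}, although aperiodic points exist for all irrational regular polygons
\cite{BKRT}. Schwartz proved that almost every orbit is periodic for the Penrose
kite \cite{S11}. For the other kites he proved this on a discrete family of invariant
lines \cite{S09}. These results come from a description of the hierarchy of periodic
islands, often obtained with the help of a computer. The same is true of the
analogous theorems for families of polygon exchanges \cite{Hooper,S14}. To our
knowledge, the behaviour of almost every point of the plane has not been determined
for the typical member of any two-parameter family of polygons (modulo affine maps).

In this paper we determine it for centrally symmetric hexagons, by an argument which
needs no information on the hierarchy of islands. The map $T$ is affinely natural, so
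we may assume that $P$ is equiangular, with side lengths
$l_0,l_1,l_2,l_0,l_1,l_2$. Taking the indices modulo 3, we let
\begin{equation}\label{eq:Parameters}
r_n=l_{n-1}+l_{n+1},\hskip 40pt \lambda_n=\frac{l_{n-1}-l_{n+1}}{l_{n-1}+l_{n+1}}.
\end{equation}
Such a hexagon is quasi-rational only if all three lengths are commensurable.
We shall see that one revolution around $P$ amounts to six steps of the integer
recursion
\begin{equation}\label{eq:LatticeMap}
a_{n+1}=a_{n-1}+[\lambda_n a_n+c_n],
\hskip 30pt
r_{n+1}c_{n+1}=r_nc_n-r_{n-1}c_{n-1},
\end{equation}
where $[\,\cdot\,]$ is the nearest integer, and the real numbers $c_0,c_1$ encode
the initial point. Without round-off, these six steps would compose to the identity.
Thus (\ref{eq:LatticeMap}) is a discretised full turn of the lattice $\Z^2$, whose
dynamics is entirely due to round-off errors.

Our main result is the following.

\begin{theorem}\label{thm:Main}
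Let $1/l_0,1/l_1,1/l_2$ be linearly independent over $\Q$. Then the periodic points
of $T$ form an open set of full measure in the exterior of $P$, and every
non-periodic orbit is unbounded in both time directions. Moreover, for almost all
$(c_0,c_1)\in\R^2$, every integer solution of (\ref{eq:LatticeMap}) is periodic.
\end{theorem}

No Diophantine condition is imposed. The hypothesis of independence cannot be
dropped, as the second theorem shows.

\begin{theorem}\label{thm:Commensurable}
Let $l_1/l_2$ be rational and $l_0/l_1$ irrational.
\begin{enumerate}
\item[i)] Every orbit which does not lie on a certain family of equally spaced
parallel lines is bounded.
\item[ii)] The non-periodic points have positive area.
\item[iii)] If $l_1=l_2$, then all orbits are bounded.
\end{enumerate}
\end{theorem}

Apart from trapezoids, the hexagons in iii) seem to be the first polygons which are
not quasi-rational and are known to have only bounded orbits.

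In section \ref{section:FirstReturn} we construct the first-return map to a
half-strip, and in section \ref{section:Lattice} we lift it to the lattice. These are
versions of the pinwheel map \cite{VS,Ko,GS,Pinwheel} and of Schwartz's arithmetic
graph \cite{S09}.

In section \ref{section:Curves} we show that the rounded shears, interpolated
linearly, are affine along every step of an orbit (lemma \ref{lemma:Key}). We also show
that the orbits trace disjoint curves (proposition \ref{prop:Planar}), which is the
counterpart for hexagons of the embedding theorem of \cite{S09}. It follows that half a
revolution acts on these curves as a homeomorphism of the plane which reverses
orientation. In section \ref{section:Recurrence} we derive recurrence from the existence
of approximate necklaces.

Theorem \ref{thm:Main} is proved in section \ref{section:Periodic}. If infinite
curves exist, then exactly one of them is the lowest, and its direction of travel
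defines a sign. Ergodicity makes this sign constant, while half a revolution reverses
it. The interplay of planarity and stationarity is borrowed from percolation theory;
see \cite{GKR}, and, for a related deterministic model, \cite{Pete,Hooper}.

In section \ref{section:Integral} we construct an exact first integral, which plays
the role of the height function of \cite{Pete}. Theorem \ref{thm:Commensurable} is
deduced from it in section \ref{section:Commensurable}.

Our results do not cover the hexagons whose sides are pairwise incommensurable, and
whose reciprocal lengths satisfy an integer relation. Nor do we address the question
whether the null set in theorem \ref{thm:Main} is empty. The method needs a
two-dimensional lattice and short steps, so it does not apply as it stands to general
polygons, or to rounded rotations by an irrational angle.

\section{First-return map}\label{section:FirstReturn}

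We place the centre of $P$ at the origin. We label the vertices $v_n$ cyclically, with
$v_{n+3}=-v_n$, so that the $n$th side joins $v_{n+1}$ to $v_{n+2}$ and has length
$l_n$. Let $V_n=2v_n$, and let $\ell_n$ be the linear form which is equal to $1/2$ on the
$n$th side. Then $\ell_{n+3}=-\ell_n$. The width of $P$ across the $n$th side is
$r_n\sqrt3/2$, and the distance of $v_{n+3}$ from the line of that side is
$l_{n+1}\sqrt3/2$. Hence
\begin{equation}\label{eq:Values}
\ell_n(V_{n-1})=-1,\qquad \ell_n(V_n)=-\lambda_n,\qquad
\ell_n(V_{n+1})=\ell_n(V_{n+2})=1.
\end{equation}
Each unit normal of $P$ is the sum of the two adjacent ones, so that
\begin{equation}\label{eq:Normals}
r_n\ell_n=r_{n-1}\ell_{n-1}+r_{n+1}\ell_{n+1}.
\end{equation}
The numbers $r_0,r_1,r_2$ satisfy the strict triangle inequalities.

With a suitable choice of orientation, we have $T(z)=V_{n+1}-z$ on the sector
$$
R_{n+1}=\{z\,:\,\ell_{n-1}(z)<1/2<\ell_n(z)\}.
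$$
We shall work with $U=-T$, which acts on $R_{n+1}$ as the translation by $-V_{n+1}$.
Since $T$ is odd, we have $U^k=(-1)^kT^k$. So the two maps have the same bounded
points and the same periodic points.

Define the strips and half-strips
$$
S_n=\{|\ell_n|<1/2\},\hskip 30pt
\Sigma_n=S_n\cap\{\max(\ell_{n+1},\ell_{n+2})>1/2\}.
$$
Up to boundaries, $S_n$ is the union of $P$, $\Sigma_n$ and
$-\Sigma_n=\Sigma_{n+3}$. By (\ref{eq:Values}), both $S_{n-1}$ and $S_n$ are
fundamental domains for the translation by $V_{n+1}$. Subtracting the appropriate
integer multiple of $V_{n+1}$ therefore defines an area-preserving bijection
$\phi_n:S_{n-1}\to S_n$, up to countably many segments. The maps $\phi_n$ are odd,
and they fix the interior of $P$ pointwise. We let
$$
\F=\phi_6\circ\cdots\circ\phi_1:S_0\to S_0,\hskip 40pt \Sigma=\Sigma_0.
$$

\begin{proposition}\label{prop:Return}
The map $\phi_n$ sends $\Sigma_{n-1}$ onto $\Sigma_n$. For $z\in\Sigma_{n-1}$ we have
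$\phi_n(z)=z-kV_{n+1}=U^k(z)$, with $k\geqslant0$. Every orbit of $U$ meets
$\Sigma$. It is periodic, or bounded in a given time direction, if and only if the
same holds for the corresponding orbit of\/ $\F$.
\end{proposition}

\begin{proof}
Let $z\in\Sigma_{n-1}$. If $\ell_n(z)>1/2$, then $z\in R_{n+1}$. Each subtraction of
$V_{n+1}$ lowers $\ell_{n-1}$ and $\ell_n$ by one, so the orbit remains in $R_{n+1}$
until it enters $S_n$. At that moment $\ell_{n+2}=-\ell_{n-1}>1/2$, so it enters
$\Sigma_n$. This applies to any point of $R_{n+1}$, and hence every orbit meets some
$\Sigma_n$. If instead $\ell_n(z)<1/2$, then $\ell_{n+1}(z)>1/2$, and
(\ref{eq:Normals}) gives $2r_n\ell_n(z)>r_{n+1}-r_{n-1}>-r_n$. Thus $z\in\Sigma_n$
and $k=0$.

Conversely, let $z\in\Sigma_n$. If $\ell_{n-1}(z)<-1/2$, then repeated addition of
$V_{n+1}$ leads to $\Sigma_{n-1}$ through points of $R_{n+1}$. Otherwise
$\ell_{n+1}(z)>1/2$, and (\ref{eq:Normals}) shows that $z\in\Sigma_{n-1}$.

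Finally, each $\phi_n^{\pm1}$ differs from a linear map by a bounded amount, and the
points of the orbit between $z$ and $\phi_n(z)$ lie on the segment joining them.
A full revolution takes at least one step, because $z\notin P$. This gives the last
statement.
\end{proof}

\section{The lattice map}\label{section:Lattice}

A \textit{chain} is a real sequence $(x_n)_{n\in\Z}$ such that, for all $n$,
\begin{equation}\label{eq:Chain}
u_n:=x_n+x_{n+3}\in\Z,\hskip 30pt
e_n:=x_{n+1}-x_{n-1}-\lambda_nx_n\in\bigl(-\tfrac12,\tfrac12\bigr).
\end{equation}
To a chain we associate the points
\begin{equation}\label{eq:z}
z_n=-(x_{n-1}V_{n-1}+x_nV_n+x_{n+1}V_{n+1}).
\end{equation}
From (\ref{eq:Values}) we obtain
$$
\ell_n(z_n)=-e_n,\hskip 40pt z_n=z_{n-1}-u_{n-2}V_{n+1}.
$$
Thus $z_n=\phi_n(z_{n-1})$, and we say that the chain \textit{lies over} $z_0$.
Conversely, if $z_0\in S_0$ has a two-sided orbit, then any way of writing $z_0$ in
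the form (\ref{eq:z}) extends to a chain over $z_0$. The quantities $u_n$ and $e_n$
depend only on $z_0$, and
\begin{equation}\label{eq:Positive}
u_n\geqslant0\quad\mbox{for all }n,\qquad\mbox{if }z_0\in\Sigma.
\end{equation}

Let
$$
w_n=l_nr_n=l_0l_1l_2\Bigl(\frac1{l_{n-1}}+\frac1{l_{n+1}}\Bigr).
$$
From (\ref{eq:Parameters}) we have
\begin{equation}\label{eq:Solutions}
r_{n+1}-r_{n-1}=\lambda_nr_n,\hskip 40pt w_{n+1}-w_{n-1}=-\lambda_nw_n.
\end{equation}
So $r_n$ and $(-1)^nw_n$ solve the linear recursion $e_n=0$. Adding a real multiple
of $(-1)^nw_n$ to a chain changes neither $u_n$ nor $e_n$. It does not change $z_n$
either, because the increment of $z_n$ is independent of $n$ and is annihilated by
$\ell_n$. Since the kernel of (\ref{eq:z}) is one-dimensional, all chains over a given
point arise in this way.

The \textit{vertex} of a chain is the point $(x_0,x_1)$. In the plane of vertices we
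use the coordinates $(h,I)$ defined by
$$
(x_0,x_1)=h\,(w_0,-w_1)+I\,(r_0,r_1),
$$
and we regard $h$ as horizontal and $I$ as vertical. For $n$ in any fixed finite range,
we have $x_n=(-1)^nhw_n+Ir_n+O(1)$, uniformly over all chains. Hence
\begin{equation}\label{eq:Amplitude}
u_n=2Ir_n+O(1),\hskip 40pt z_n=I\,D_n+O(1),
\end{equation}
where $D_n=-(r_{n-1}V_{n-1}+r_nV_n+r_{n+1}V_{n+1})\neq0$. Thus $I$ measures the
distance from the hexagon, while $h$ is invisible in the billiard.

The \textit{class} of a chain is the point
$\zeta=(x_{-1},x_0,x_1)\bmod\Z^3$ of the torus $\T^3$. It determines all the cosets
$\Lambda_n=x_n+\Z$, since $\Lambda_{n+3}=-\Lambda_n$. For $t\in\Lambda_n$, let
$f_n(t)$ be the element of $\Lambda_{n+1}-\Lambda_{n-1}$ nearest to $\lambda_nt$. In
case of a tie we take the larger element for $n\equiv0,1,2\pmod 6$, and the smaller one
otherwise. We extend $f_n$ to $\R$ by linear interpolation. Then
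\begin{equation}\label{eq:f}
f_{n+3}(t)=-f_n(-t),\hskip 40pt |f_n(t)-\lambda_nt|\leqslant 1/2,
\end{equation}
and every chain of class $\zeta$ satisfies
\begin{equation}\label{eq:Recursion}
x_{n+1}=x_{n-1}+f_n(x_n).
\end{equation}

We say that $\zeta$ is \textit{regular} if no ties occur. Almost every class is regular.
For a regular class, each point of the lattice $\Lambda_0\times\Lambda_1$ is the vertex of
exactly one chain, and the \textit{lattice map}
$$
\mathcal F_\zeta:(x_0,x_1)\mapsto(x_6,x_7)
$$
is a permutation of this lattice, which projects to $\F$.

To recover (\ref{eq:LatticeMap}), write $x_n=\zeta_n+a_n$ with $a_n\in\Z$ and
$\zeta_{n+3}=-\zeta_n$. Then (\ref{eq:Recursion}) becomes (\ref{eq:LatticeMap}) with
$c_n=\ell_n(z)$, where $z=-(\zeta_{-1}V_{-1}+\zeta_0V_0+\zeta_1V_1)$.

We shall need two more facts. First, $(x_{-1},x_0,x_1)\mapsto(z_0,h)$ is a linear
isomorphism. So, given a null subset of $S_0$, almost every class contains no chain
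over it. Likewise, given a null set of classes, almost every point of $S_0$ lies under a
chain whose class is outside that set. Second, let
$$
\omega=(-w_{-1},w_0,-w_1).
$$
Adding $t(-1)^nw_n$ turns the chains of class $\zeta$ into those of class
$\zeta+t\omega$, and translates their vertices horizontally by $t$. Under the
hypothesis of theorem \ref{thm:Main} the components of $\omega$ are linearly
independent over $\Q$. The flow $\zeta\mapsto\zeta+t\omega$ is then ergodic, and all
its half-orbits are dense.

\section{Invariant curves}\label{section:Curves}

In this section we study the integer displacements
$$
\delta_n=x_{n+6}-x_n=u_{n+3}-u_n.
$$
From (\ref{eq:Parameters}) we have $\prod(1+\lambda_n)=\prod(1-\lambda_n)$, that is,
\begin{equation}\label{eq:Cubic}
\lambda_0+\lambda_1+\lambda_2+\lambda_0\lambda_1\lambda_2=0.
\end{equation}
Substituting (\ref{eq:Chain}) and using (\ref{eq:Cubic}), one checks that
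\begin{equation}\label{eq:delta}
\delta_n=e_{n+1}-\lambda_{n+1}e_{n+2}+(1+\lambda_{n+1}\lambda_{n+2})e_{n+3}
+\lambda_{n+2}e_{n+4}+e_{n+5}.
\end{equation}
Both theorems depend on the following lemma.

\begin{lemma}\label{lemma:Key}
For every chain and every $n$, the function $f_n$ is affine on the interval with
end-points $x_n$ and $x_{n+6}$. If $\lambda_{n+1}\lambda_{n+2}\leqslant0$, then
$|\delta_n|\leqslant1$.
\end{lemma}

\begin{proof}
After relabelling, we may take $n=0$. For $a,b\in(-1,1)$, let
$$
N(a,b)=3+|a|+|b|+ab.
$$
We always have $N(a,b)<6$, and if $ab\leqslant0$, then
$N(a,b)=4-(1-|a|)(1-|b|)<4$. By (\ref{eq:delta}) we have
$2|\delta_0|\leqslant N(\lambda_1,\lambda_2)$. This proves the second statement, and shows
that $|\delta_0|\leqslant2$ in all cases.

If $|\delta_0|\leqslant1$, then the first statement holds by definition of $f_0$. So let
$|\delta_0|=2$. Then $\lambda_1$ and $\lambda_2$ have the same sign, and by
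(\ref{eq:Cubic}) the sign of $\lambda_0$ is the opposite one. From (\ref{eq:delta}) and
(\ref{eq:Cubic}) we compute
\begin{eqnarray*}
\delta_0+\lambda_1\delta_1&=&e_1+e_3-\lambda_0e_4+(1+\lambda_0\lambda_1)e_5+\lambda_1e_6,\\
\delta_0-\lambda_2\delta_{-1}&=&-\lambda_2e_0+(1+\lambda_0\lambda_2)e_1+\lambda_0e_2+e_3+e_5.
\end{eqnarray*}
The moduli of the right-hand sides are at most $N(\lambda_0,\lambda_1)/2<2$ and
$N(\lambda_0,\lambda_2)/2<2$. Hence
$\delta_0\lambda_1\delta_1<0<\delta_0\lambda_2\delta_{-1}$, so $\delta_1$ and
$\delta_{-1}$ are non-zero integers of opposite signs. By (\ref{eq:Recursion}),
$$
|f_0(x_6)-f_0(x_0)|=|\delta_1-\delta_{-1}|\geqslant2.
$$
By (\ref{eq:f}), the increment of $f_0$ between adjacent points of $\Lambda_0$ is an
integer of modulus at most $1+|\lambda_0|<2$. So the two increments between $x_0$ and
$x_6$ are equal, as required.
\end{proof}

From now until the end of section \ref{section:Periodic}, we label the sides so that
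$l_2$ lies between $l_0$ and $l_1$. Then $\lambda_1\lambda_2\leqslant0$ and
$\lambda_2\lambda_0\leqslant0$, whence $\delta_0,\delta_1\in\{-1,0,1\}$.

For a regular class $\zeta$, we join each point $p$ of $\Lambda_0\times\Lambda_1$ to
$\mathcal F_\zeta(p)$ by a straight oriented edge. We denote the resulting figure by
$\Gamma(\zeta)$.

\begin{proposition}\label{prop:Planar}
Distinct orbits of $\mathcal F_\zeta$ trace disjoint subsets of $\Gamma(\zeta)$. An
infinite orbit traces a simple polygonal line, which tends to infinity in both
directions.
\end{proposition}

\begin{proof}
Each non-trivial edge is a side or a diagonal of a unit square of the lattice. Since
$\mathcal F_\zeta$ is a permutation, it suffices to show that the two diagonals of a
square cannot both be edges.

Suppose they are. Let $x,x'$ be the two chains, and let $d=x-x'$, an integer sequence.
From (\ref{eq:Chain}) we have $|d_{n+1}-d_{n-1}-\lambda_nd_n|<1$. Denoting by
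$s_n\in\{-1,0,1\}$ the sign of $\lambda_n$, we deduce that
\begin{equation}\label{eq:Rule}
|d_n|\leqslant1\quad\Rightarrow\quad d_{n+1}-d_{n-1}\in\{0,s_nd_n\}.
\end{equation}
The two edges start at adjacent corners and end at the opposite ones. So $(d_0,d_1)$ is a
unit vector, and $(d_6,d_7)=-(d_0,d_1)$. Since $d_n=0$ implies $d_{n+1}=d_{n-1}$, there
is $m\in\{0,1\}$ such that
$$
d_m=d_{m+6}=0,\hskip 40pt d_{m+1}=-d_{m+5}=\pm1.
$$
The rest of the argument does not depend on the labelling. So we assume that $m=0$ and,
exchanging the chains if necessary, that $d_1=1$.

Applying (\ref{eq:Rule}) with $n=1$ and $n=5$, we find $d_2\in\{0,s_1\}$ and
$d_4\in\{0,s_2\}$. With $n=2$ and $n=4$ we then find
$$
d_3-d_1\in\{0,s_2d_2\},\hskip 40pt d_5-d_3\in\{0,s_1d_4\}.
$$
These two differences add up to $-2$, so both are equal to $-1$. Thus $d_3=0$, $d_2=s_1$,
$d_4=s_2$, and $s_1s_2=-1$. But $d_3=0$ implies $d_4=d_2$, a contradiction.
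\end{proof}

We use the term \textit{curve} for the line traced by an infinite orbit of
$\mathcal F_\zeta$ which lies over $\Sigma$. The next result describes the effect of
half a revolution.

\begin{proposition}\label{prop:Symmetry}
For every regular class $\zeta$, there is a piecewise linear homeomorphism $\Phi$ of the
plane which maps the curves of $\Gamma(\zeta)$ bijectively onto those of
$\Gamma(-\zeta)$, respecting their direction of travel. It reverses the orientation of
the plane, and lies within bounded distance of the reflection $(h,I)\mapsto(-h,I)$.
\end{proposition}

\begin{proof}
The map $\sigma_n(p,q)=(q,\,p+f_n(q))$ is a piecewise linear homeomorphism which
reverses orientation. For every chain of class $\zeta$, it sends $(x_{n-1},x_n)$ to
$(x_n,x_{n+1})$, and $(x_{n+5},x_{n+6})$ to $(x_{n+6},x_{n+7})$. By lemma
\ref{lemma:Key}, it is affine on the segment from $(x_{n-1},x_n)$ to
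$(x_{n+5},x_{n+6})$.

Hence $\Phi=\sigma_3\circ\sigma_2\circ\sigma_1$ maps the edge issuing from the vertex of
$(x_n)$ onto the edge issuing from the vertex of the shifted sequence $(x_{n+3})$. The
latter is a chain of class $-\zeta$, and it lies over $-z_3$. By proposition
\ref{prop:Return}, we have $-z_3\in\Sigma$ precisely when $z_0\in\Sigma$.

By (\ref{eq:f}), the map $\Phi$ is within bounded distance of the map obtained by
replacing $f_n(q)$ with $\lambda_nq$. By (\ref{eq:Solutions}), this linear map fixes
$(r_0,r_1)$ and negates $(w_0,-w_1)$.
\end{proof}

\section{Recurrence}\label{section:Recurrence}

The half-strip $\Sigma$ has infinite area, so recurrence requires a proof. If the
numbers $r_n$ are commensurable, then the necklaces of \cite{VS,Ko,GS} are perfect
barriers. In general there are approximate necklaces, and we show that little area
can cross them.

\begin{proposition}\label{prop:Recurrence}
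For every measurable set $E\subset\Sigma$, almost every point of $E$ returns to $E$
infinitely often under $\F$.
\end{proposition}

\begin{proof}
Summation by parts, using (\ref{eq:Solutions}), gives
$$
r_{n+1}u_n-r_nu_{n+1}=-r_{n+1}e_{n+1}+r_{n+2}e_{n+2}-r_{n+3}e_{n+3},
$$
and therefore
\begin{equation}\label{eq:Wronskian}
|r_{n+1}u_n-r_nu_{n+1}|<l_0+l_1+l_2=r_n+r_{n+1}-l_{n+2}.
\end{equation}
Let $\epsilon>0$ be small. By Dirichlet's theorem, there are arbitrarily large $t$, and
integers $K_n=K_{n+3}$, such that $|K_n-tr_n|<\epsilon$. Let $b_n=u_n-K_n$. If
$\epsilon$ is small enough, then (\ref{eq:Wronskian}) gives
$|r_{n+1}b_n-r_nb_{n+1}|<r_n+r_{n+1}$. Since the $b_n$ are integers, we have
\begin{equation}\label{eq:Signs}
b_nb_{n+1}\geqslant0.
\end{equation}
Furthermore, from (\ref{eq:Chain}) and (\ref{eq:Solutions}),
\begin{equation}\label{eq:b}
|b_{n+1}-b_{n-1}-\lambda_nb_n-e_n-e_{n+3}|<3\epsilon.
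\end{equation}

Let $B$ be the set of points $z_0\in\Sigma$ for which $b_0\leqslant0$ and
$b_1\leqslant0$. By (\ref{eq:Amplitude}), this set is bounded, and for large $t$ it
contains any given bounded subset of $\Sigma$, up to a null set.

Suppose that $z_0\in B$ and $\F(z_0)\notin B$. Then there is a least
$n\in\{1,\ldots,6\}$ with $b_{n+1}>0$. We have $b_{n-1}\leqslant0$, and
(\ref{eq:Signs}) gives $b_n=0$. From (\ref{eq:b}) we obtain $e_n>1/2-3\epsilon$, so
$z_n$ lies within distance $O(\epsilon)$ of the boundary of $S_n$. By
(\ref{eq:Amplitude}), the condition $b_n=0$ confines $z_n$ to a disc whose radius is
independent of $t$ and $\epsilon$. Since the map $z_0\mapsto z_n$ preserves area, the set
$B\setminus\F^{-1}(B)$ has area $O(\epsilon)$.

Now let $W\subset\Sigma$ be a bounded measurable set whose iterates are pairwise
disjoint, and choose $t$ so that $W\subset B$. Because $B$ has finite area, almost every
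point of $W$ eventually leaves $B$. Sending it to its last position before the first
exit, we obtain an area-preserving injection of $W$ into $B\setminus\F^{-1}(B)$. Since
$\epsilon$ is arbitrary, $W$ is null. Thus $\F$ has no wandering sets of positive area,
which is equivalent to our statement.
\end{proof}

\section{Periodic orbits}\label{section:Periodic}

In this section we prove theorem \ref{thm:Main}. The main point is to show that
$\Gamma(\zeta)$ contains no curves, for almost all $\zeta$.

By (\ref{eq:Positive}) and (\ref{eq:Amplitude}), there is a constant $C_0$ such that, for
every regular class, the half-plane
$$
H=\{I\leqslant-C_0\}
$$
is disjoint from all curves. A vertex $p$ of a curve is said to be \textit{exposed} if
there is a polygonal path from $p$ to the interior of $H$ which meets the union of the
curves only at $p$. (The path is allowed to cross the rest of $\Gamma(\zeta)$.) The vertex
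is \textit{$L$-exposed} if the path can be chosen of diameter less than $L$, in the
coordinates $(h,I)$. A curve is exposed if it has an exposed vertex.

These notions are Borel, since they are expressed by countably many conditions on the
edges. They are also invariant under horizontal translations. Hence, by the last
paragraph of section \ref{section:Lattice}, whether the vertex of a chain is $L$-exposed
depends only on the point $z_0$ under the chain.

\begin{lemma}\label{lemma:Unique}
For almost every $\zeta$, if $\Gamma(\zeta)$ contains a curve, then it contains exactly
one exposed curve.
\end{lemma}

\begin{proof}
The union of the curves is closed, because a bounded set meets finitely many edges. Follow
a segment from the interior of $H$ towards some curve, until it first meets this union.
If the meeting point is not a vertex, stop just before it, and proceed straight to an
end-point of the same edge. By proposition \ref{prop:Planar}, this last segment meets no
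curve before its end. So an exposed curve exists.

We turn to uniqueness. For $L=1,2,\ldots$, let $M_L$ be the set of points $z_0\in\Sigma$
whose vertex is $L$-exposed, and has the largest value of $h$ among the $L$-exposed
vertices of its curve. This property too depends only on $z_0$. The $L$-exposed vertices
lie in a horizontal strip, so only finitely many of them have $h$ in a given bounded
interval. The vertices of a curve are distinct, and hence an orbit of $\F$ visits $M_L$
only finitely many times. By proposition \ref{prop:Recurrence}, the set $M_L$ is null.

It follows that, for almost every $\zeta$, no vertex of $\Gamma(\zeta)$ lies over
$\bigcup_LM_L$. Fix such a class. If a curve has an $L$-exposed vertex, then it has
$L$-exposed vertices with $h$ arbitrarily large and positive, for otherwise the maximum
would be attained.

Suppose that $\gamma\neq\gamma'$ are exposed curves. For $L$ large enough, we can choose
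$L$-exposed vertices $p_1,p_3\in\gamma$ and $p_2,p_4\in\gamma'$, with
$h(p_{i+1})>h(p_i)+2L$. Stop the four paths when they first reach the line $\partial H$.
They are pairwise disjoint, and their end-points $q_1,q_2,q_3,q_4$ lie on that line in
this order. The first and third paths, together with an arc of $\gamma$, join $q_1$ to
$q_3$. The second and fourth, together with an arc of $\gamma'$, join $q_2$ to $q_4$.
These two connections lie in the closed half-plane above $\partial H$, and they are
disjoint, by proposition \ref{prop:Planar} and the definition of exposure. This is
impossible, because their end-points are interlaced.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:Main}]
A curve divides the plane into a left side and a right side, and $H$ lies in one of
them. For almost every $\zeta$, lemma \ref{lemma:Unique} allows us to define
$$
s(\zeta)=\begin{cases}
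0&\mbox{if $\Gamma(\zeta)$ contains no curve}\\
+1&\mbox{if $H$ lies on the left of the exposed curve}\\
-1&\mbox{if $H$ lies on the right of the exposed curve.}
\end{cases}
$$
Since $\Gamma(\zeta+t\omega)$ is a horizontal translate of $\Gamma(\zeta)$, the function
$s$ is invariant under an ergodic flow. So it is constant almost everywhere.

Let $\Phi$ be as in proposition \ref{prop:Symmetry}. It maps all points of $H$ with $I$
sufficiently negative into the interior of $H$. Prolonging a path downwards within $H$, we
see that $\Phi$ sends exposed curves to exposed curves. It also sends the side containing
$H$ to the side containing $H$. But $\Phi$ preserves the direction of travel and reverses
the orientation of the plane, so it exchanges left and right. Therefore
$s(-\zeta)=-s(\zeta)$, and the constant is zero.

Thus, for almost every $\zeta$, all orbits of $\mathcal F_\zeta$ over $\Sigma$ are finite.
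The same holds over $-\Sigma$, because the negative of a chain is a chain, and the
vertices over $P$ are fixed. This proves the statement about (\ref{eq:LatticeMap}). It also
shows that almost every point of $\Sigma$ is periodic under $\F$. By proposition
\ref{prop:Return}, almost every point outside $P$ is periodic under $T$. The periodic
points form an open set, because $U$ is locally a translation.

It remains to show that an orbit which is bounded in one time direction, say forwards,
is periodic. Suppose it is not. Let $x$ be a chain over it, of class $\zeta$ (not
necessarily regular). The points $p_j=(x_{6j},x_{6j+1})$, $j\geqslant0$, are distinct. For
some constant $C$ they satisfy $|I(p_j)|\leqslant C$ and $|h(p_{j+1})-h(p_j)|\leqslant C$.
Hence $h(p_j)$ tends to $+\infty$ or to $-\infty$.

Fix a regular class $\zeta^*$ all of whose chains are periodic. Only finitely many of these
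chains have their vertex in the box $|h|,|I|\leqslant C+1$. Each of them remains a periodic
chain if we add a sufficiently small sequence $\eta$ with $\eta_{n+3}=-\eta_n$. A chain is
determined by its class and its vertex. So there is a neighbourhood $\mathcal U$ of
$\zeta^*$ such that every chain with class in $\mathcal U$ and vertex in the box
$|h|,|I|\leqslant C$ is periodic.

The half-orbits of the flow are dense, so there are $t$ and $j$ such that
$\zeta-t\omega\in\mathcal U$ and $|h(p_j)-t|\leqslant C$. Then the chain
$x_{n+6j}-t(-1)^nw_n$ is periodic. Hence so is $x$, a contradiction.
\end{proof}

\section{The first integral}\label{section:Integral}

In this section the side lengths and their labelling are arbitrary. For a given class, we
consider the interpolated round-off error
$$
\varepsilon_n(t)=f_n(t)-\lambda_nt.
$$
It satisfies $\varepsilon_n(x_n)=e_n$ and $\varepsilon_{n+3}(t)=-\varepsilon_n(-t)$. For
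$0<j-i<6$, we define the numbers $g_{i,j}$ by
$$
(g_{i,i+1},\ldots,g_{i,i+5})
=(-1)^i\,(1,\,-\lambda_{i+1},\,1+\lambda_{i+1}\lambda_{i+2},\,\lambda_{i+2},\,1).
$$
Equation (\ref{eq:delta}), and an inspection of the five entries, give
\begin{equation}\label{eq:g}
(-1)^n\delta_n=\sum_{j=n+1}^{n+5}g_{n,j}\,e_j,\hskip 40pt g_{j,n+6}=-g_{n,j}.
\end{equation}

\begin{proposition}\label{prop:Integral}
For every chain, the quantity
\begin{equation}\label{eq:Psi}
\Psi=\sum_{m=n}^{n+2}(-1)^m\int_{-x_{m+3}}^{x_m}\varepsilon_m(t)\,dt
\;+\;\frac12\sum_{n\leqslant i<j\leqslant n+5}g_{i,j}\,e_ie_j
\end{equation}
is independent of $n$.
\end{proposition}

\begin{proof}
Let $G_m(t)=\int_0^t\varepsilon_m$. Then $G_{m+3}(t)=G_m(-t)$, so the first sum is equal to
$\sum_{m=n}^{n+5}(-1)^mG_m(x_m)$. When $n$ increases by one, this sum changes by
$$
(-1)^n\int_{x_n}^{x_{n+6}}\varepsilon_n(t)\,dt=(-1)^n\,\delta_n\,\frac{e_n+e_{n+6}}2,
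$$
because the integrand is affine, by lemma \ref{lemma:Key}. By (\ref{eq:g}), the second term
of (\ref{eq:Psi}) changes by
$$
\frac12\sum_{j=n+1}^{n+5}\bigl(g_{j,n+6}\,e_je_{n+6}-g_{n,j}\,e_ne_j\bigr)
=-(-1)^n\,\delta_n\,\frac{e_n+e_{n+6}}2.
$$
The two changes cancel.
\end{proof}

The quadratic term in (\ref{eq:Psi}) is bounded, and the $m$th interval of integration has
length $u_m$. So, up to a bounded error, $\Psi$ is a combination of three Birkhoff sums of
the saw-tooth function over the rotations by $\lambda_0,\lambda_1,\lambda_2$. The lengths of
these sums are proportional to the distance from the hexagon.

\section{Commensurable sides}\label{section:Commensurable}

In this section we prove theorem \ref{thm:Commensurable}. Its hypothesis means that
$\lambda_0=p/q$ is rational (in lowest terms, with $q\geqslant1$), while $\lambda_1$ and
$\lambda_2$ are irrational.

For $e\in\R$, let $\mu(e)$ be the mean of the $q$ points of
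$(e+q^{-1}\Z)\cap(-\frac12,\frac12]$. This is a saw-tooth function with period $1/q$, slope
one, and values in $(-\frac1{2q},\frac1{2q}]$. It vanishes precisely on
$\frac{q-1}{2q}+q^{-1}\Z$. By (\ref{eq:Values}), all the numbers $\ell_0(V_n)$ belong to
$q^{-1}\Z$. So $\mu(-\ell_0(z))$ is constant along each orbit of $U$, and we denote this
constant simply by $\mu$. It vanishes exactly on the family of lines
\begin{equation}\label{eq:Lines}
\ell_0(z)\in\frac{q-1}{2q}+\frac1q\,\Z,
\end{equation}
which is invariant under both $U$ and $T$.

\begin{lemma}\label{lemma:Growth}
There is a non-decreasing function $\rho$, with $\rho(u)=o(u)$ as $u\to\infty$, such that
every chain over $\Sigma$ satisfies
$$
|\Psi-\mu\,u_{6j}|\leqslant\rho(u_{6j})\qquad\mbox{for all }j\in\Z.
$$
\end{lemma}

\begin{proof}
On $\Lambda_m$ we have $\varepsilon_m(t+1)\equiv\varepsilon_m(t)-\lambda_m\pmod1$, and for
$m=0,1,2$ the values lie in $(-\frac12,\frac12]$. Thus $\varepsilon_0$ has period $q$ and
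mean $\mu$. The orbits of an irrational rotation are equidistributed, uniformly in the
initial point. Hence the integrals of $\varepsilon_1$ and $\varepsilon_2$ over an interval
of length $u$ are $o(u)$, uniformly in the interval and in the class. We now take $n=6j$ in
(\ref{eq:Psi}), and note that $u_{6j+m}=u_{6j}r_m/r_0+O(1)$ for $m=1,2$, by
(\ref{eq:Amplitude}).
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:Commensurable}]
i) Off the lines (\ref{eq:Lines}) we have $\mu\neq0$. By lemma \ref{lemma:Growth}, the
sequence $u_{6j}$ is bounded. The orbit is then bounded, by (\ref{eq:Amplitude}) and
proposition \ref{prop:Return}.

\smallskip
ii) Let $A$ be the set of points of the plane where $\mu>1/(4q)$. It is a periodic union of
strips parallel to $S_0$, and it is invariant under translation by every $V_n$. Let $A_R$
be the union of the orbits of $\F$ in $A\cap\Sigma$ which contain a point with
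$u_0\leqslant R$. By lemma \ref{lemma:Growth}, on $A_R$ we have
$\mu u_0-\rho(u_0)\leqslant\mu R+\rho(R)$, whence $u_0\leqslant R+o(R)$.

Let $1\leqslant n\leqslant5$. By proposition \ref{prop:Return} and (\ref{eq:Amplitude}), the
image of $A_R$ under $z_0\mapsto z_n$ differs from $A\cap\Pi_n$ by a set of area $o(R)$.
Here $\Pi_n$ is the parallelogram cut out of $S_n$ by two parallel transversals, through the
points $0$ and $RD_n/(2r_0)$. Since $e_n=-\ell_n(z_n)$, we obtain
$$
\int_{A_R}e_n=-\int_{A\cap\Pi_n}\ell_n+o(R).
$$
For $n\neq3$ we take the transversals to be level lines of $\ell_0$. In the coordinates
$(\ell_n,\ell_0)$ the set $A\cap\Pi_n$ is then a product, with first factor
$(-\frac12,\frac12)$, and the integral on the right vanishes.

For $n=3$ we have $\ell_3=-\ell_0$. The integral on the right is a fixed positive multiple
of $R\int_Je\,de$, where
$$
J=\{e\in(-\tfrac12,\tfrac12]\,:\,\mu(e)>1/(4q)\}.
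$$
By definition of $\mu$ we have $\int_Je\,de=\int_J\mu(e)\,de>0$. From (\ref{eq:delta}) we
conclude that
\begin{equation}\label{eq:Drift}
\int_{A_R}\delta_0=-\kappa R+o(R),\qquad\kappa>0.
\end{equation}

On the other hand, a chain over a periodic point is periodic. Indeed, two chains of the
same class over the same point differ by an integer sequence of the form $t(-1)^nw_n$, and
this forces $t=0$, because the $w_n$ are not all commensurable. So the sum of $\delta_0$
over any periodic orbit of $\F$ is zero. If almost every point of the invariant set $A_R$
were periodic, then the integral (\ref{eq:Drift}) would vanish, which is false for large
$R$.

\smallskip
iii) If $l_1=l_2$, then $\lambda_0=0$ and $q=1$. By i), we only need to consider orbits on
which $\ell_0$ is an integer. For such an orbit we have $e_n=0$ whenever $3$ divides $n$, and
(\ref{eq:delta}) reduces to
$$
\delta_1=e_2+e_4,\hskip 40pt\delta_2=e_5+e_7.
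$$
These integers have modulus less than one, so they vanish. Thus $(x_7,x_8)=(x_1,x_2)$, and by
(\ref{eq:Recursion}) the orbit is periodic.
\end{proof}

\end{document}
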